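# Ergodic transformations of $p$-adic integers: explicit formulae and exact Hensel lift

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper describes, by explicit conditions on interpolation (Mahler) coefficients, all asymptotically ergodic functions on $\mathbb Z_p$ that are uniformly differentiable modulo $p$ and have an integer-valued derivative. The problem was posed by Anashin. If differentiability holds from the modulus $p^N$ on, each higher modulus is governed by one new linear form in $p^N$ coefficients. As a consequence we find, for every prime and every value of the parameter of Anashin's class $\mathcal A$, the least modulus at which transitivity implies ergodicity. For $p\ge5$ it depends on the least degree of a nonlinear permutation polynomial over $\mathbb F_p$. We also show that for odd $p$ no criterion of this linear kind exists for all 1-Lipschitz functions.

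## 1. Introduction.

A congruential generator $x_{n+1}\equiv f(x_n)\pmod{p^k}$ has full period exactly when $f$ permutes the residues modulo $p^k$ in a single cycle. Such an $f$ is called *transitive modulo $p^k$*. For large $k$ this cannot be tested by running the generator. Anashin [1] developed two substitutes: explicit conditions on the coefficients of $f$, and the *Hensel lift*, in which transitivity modulo one power of $p$ implies transitivity modulo all powers.

For $p=2$ he has a complete explicit description of ergodic 1-Lipschitz functions [1, 2.3]. For odd $p$ he has a sufficient condition [1, 2.4] and two lifting theorems. Theorem 3.14 of [1] treats functions that are uniformly differentiable modulo $p^2$. Theorem 4.1 of [1] bounds the starting point of the lift in a class $\mathcal A$ defined by the decay of the coefficients. Both extend the criterion for polynomials due to Larin [10] (see also [4], [5]). The case of uniform differentiability modulo $p$ is left in [1] as an open problem.

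Khrennikov and Yurova [9] later characterized all ergodic 1-Lipschitz functions. They require that, for each $n$, a product of $p^n$ permutations taken along an orbit modulo $p^n$ be a cycle. When these permutations are affine, as they are for uniformly differentiable functions, such a condition can be written as a sum of $p^n$ terms; see [9] and Memić [13].

The closest earlier work concerns functions for which differentiability modulo $p$ already holds for increments divisible by $p$, that is, $N_1(f)=1$. For these, Memić described the interpolation coefficients, and Memić and Muminović Huremović gave an ergodicity criterion. Jeong [8], who presents both results, derived conditions on the coefficients for $p=2,3$ and methods for finding such conditions for $p\ge5$.

We prove the following.

1. One closed formula decides transitivity modulo every higher power of $p$, for all odd $p$ and all values of $N_1(f)$ (Theorem 2.1). The function need not be globally 1-Lipschitz, and it is never iterated beyond the modulus $p^{N_1(f)}$.
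2. The Hensel lift holds under two inequalities on the coefficients (Theorem 3.1). In the class $\mathcal A$ this gives the exact starting point (Theorem 4.1).
3. Without differentiability, any criterion built from linear congruences needs on the order of $p^n$ digits of information at the $n$th step (Proposition 5.1).

For instance, the simplest case of Theorem 2.1 says that for odd $p$ the function
$$c+x+\sum_{i\ge1}c_i\,p^{\lfloor\log_p i\rfloor+1}\binom xi\qquad(c,c_i\in\mathbb Z_p)$$
is ergodic iff none of $c,\ c+c_{p-1},\ c+c_{p-1}+c_{p^2-1},\dots$ is divisible by $p$. The condition of [1, 2.4] is the case in which $p$ divides all $c_{p^t-1}$.

We now fix notation. **The prime $p$ is odd unless stated otherwise.** We write $\operatorname{ord}$ for the $p$-adic valuation and $L(i)=\lfloor\log_p i\rfloor$. We put $\Delta_qf(x)=f(x+q)-f(x)$ and $\Delta=\Delta_1$, and $f^j$ is the $j$th iterate of $f$. A congruence between functions is meant at all points. A function is *$p^n$-periodic* if it depends only on $x\bmod p^n$.

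A continuous $f\colon\mathbb Z_p\to\mathbb Z_p$ has an interpolation series
$$f(x)=\sum_{i\ge0}a_i\binom xi,\qquad\text{and then}\qquad \Delta^jf(x)=\sum_{i\ge j}a_i\binom x{i-j}.$$
It vanishes modulo $p^s$ iff all its coefficients do.

A 1-Lipschitz function is called *compatible*. A continuous function is compatible iff $b_i=a_i/p^{L(i)}\in\mathbb Z_p$ for all $i\ge1$ [1, 2.1]. A compatible function is ergodic for the Haar measure iff it is transitive modulo every $p^k$ ([1, 1.1], [2]). For compatible $f$ and $e=1,2$ put
$$d_e(f)=\sup\{i\ge1:\ b_i\not\equiv0\pmod{p^e}\},\qquad \sup\varnothing=0 .$$
Then for $j\ge1$
$$\operatorname{ord}\Delta^jf\ge L(j),\qquad\text{and}\qquad \operatorname{ord}\Delta^jf\ge L(j)+1\ \text{ if } j>d_1(f).\tag{1}$$

For $N\ge0$ let $\mathcal D(N)$ be the class of functions $f\colon\mathbb Z_p\to\mathbb Z_p$ for which there is $f'\colon\mathbb Z_p\to\mathbb Z_p$ with
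$$f(x+p^nh)\equiv f(x)+p^nhf'(x)\pmod{p^{n+1}}\qquad(n\ge N;\ x,h\in\mathbb Z_p).\tag{2}$$
For $N\ge1$ these are, in the terms of [1], the functions uniformly differentiable modulo $p$ with integer-valued derivative and $N_1(f)\le N$. By (2), $f'\bmod p$ is uniquely determined and $p^N$-periodic.

Such an $f$ need not be compatible, but it induces a map of $\mathbb Z/p^n$ for each $n\ge N$. It is *asymptotically ergodic* if these maps are transitive for all large $n$, or equivalently for all $n\ge N$.

## 2. Explicit formulae for differentiable functions.

Let $f\in\mathcal D(N)$ and $Q=p^N$. Call $f$ *admissible* if it is transitive modulo $Q$ and $\prod_{r=0}^{Q-1}f'(r)\equiv1\pmod p$. In that case, going once round the cycle modulo $Q$ defines a unique $Q$-periodic function $w\colon\mathbb Z_p\to\{1,\dots,p-1\}$ with
$$w(0)=1,\qquad w(f(x))f'(x)\equiv w(x)\pmod p.\tag{3}$$
Put $u=w\circ f$, which is also $Q$-periodic, and
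$$U_j=\sum_{r=0}^{Q-1}u(r)\binom rj,\qquad S=\frac1Q\sum_{r=0}^{Q-1}\bigl(u(r)f(r)-w(r)r\bigr).$$
Here $S\in\mathbb Z_p$, because $f$ permutes the residues modulo $Q$. If $p=3$ and $N\ge1$, put
$$\varepsilon=\sum_{r=0}^{Q-1}u(r)\bigl(f'(r+Q/3)-f'(r-Q/3)\bigr).$$
Otherwise put $\varepsilon=0$.

**2.1 Theorem.** *Let $f\in\mathcal D(N)$. Put $g=f$ if $f$ is compatible, and $g(x)=f(x)-f(x\bmod Q)$ otherwise. Let $a_i$ be the interpolation coefficients of $g$. For admissible $f$ define the $p$-adic integers*
$$\sigma_N=S,\qquad \sigma_n=S+\varepsilon+\sum_{t=N+1}^{n}\ \sum_{j=0}^{Q-1}U_j\,\frac{a_{p^t-Q+j}}{p^t}\quad(n>N).$$
*For $k>N$, the function $f$ is transitive modulo $p^k$ iff it is admissible and none of $\sigma_N,\dots,\sigma_{k-1}$ is divisible by $p$.*

*In particular, $f$ is asymptotically ergodic (ergodic, if it is compatible) iff it is admissible and $\sigma_n\not\equiv0\pmod p$ for all $n\ge N$.*

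The proof uses five lemmata. For compatible $f$ put
$$D_nf=\sum_{j=1}^{p^n}(-1)^{j-1}\frac{\Delta^jf}{j}.$$
By (1), every summand is integer-valued.

**2.2 Lemma.** *Let $f$ be compatible, $n\ge0$ and $q=p^n$. Then, modulo $p$,*
$$\frac{f(x+qh)-f(x)}q\equiv h\,D_nf(x)+\sum_{e=2}^{p-1}\binom he\frac{\Delta^{eq}f(x)}q,\tag{4}$$
$$D_{n+1}f\equiv D_nf+\sum_{e=2}^{p-1}\frac{(-1)^{e-1}}e\,\frac{\Delta^{eq}f}q+\frac{\Delta^{pq}f}{pq}.\tag{5}$$

*Proof of Lemma 2.2.* We have $f(x+qh)-f(x)=\sum_{j\ge1}\binom{qh}j\Delta^jf(x)$. For $j\le q$ use
$$\frac1q\binom{qh}j=\frac hj\prod_{l=1}^{j-1}\Bigl(\frac{qh}l-1\Bigr),$$
where the product is congruent to $(-1)^{j-1}$. These terms give $hD_nf(x)$.

For $j>q$ the function $\Delta^jf/q$ is integer-valued, and it vanishes modulo $p$ when $j\ge pq$. By Lucas' theorem, $\binom{qh}j\equiv\binom he$ if $j=eq$, and $\binom{qh}j\equiv0$ if $q\nmid j$. This proves (4).

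In $D_{n+1}f-D_nf$ the terms with $q\nmid j$ vanish modulo $p$ by (1). Since $q$ is odd, this gives (5). ∎

For $N=1$ the next lemma is Memić's theorem; see [8, Section 3].

**2.3 Lemma.** *A compatible $f$ lies in $\mathcal D(N)$ iff $d_1(f)<2p^N$. In that case $f'\equiv D_Nf\pmod p$.*

*Proof of Lemma 2.3.* Let $d_1(f)<2p^N$ and $n\ge N$. By (1), only the first term on the right survives in each of (4) and (5). Hence (2) holds with $f'=D_Nf$.

Conversely, let $f\in\mathcal D(N)$, $n\ge N$ and $q=p^n$. Taking $h=1$ in (4) gives $D_nf\equiv f'$, and likewise $D_{n+1}f\equiv f'$. Taking $h=2$ gives $\Delta^{2q}f\equiv0\pmod{pq}$. Then (5) gives $\Delta^{pq}f\equiv0\pmod{p^2q}$. So $p\mid b_i$ for $2q\le i<p^2q$, and these ranges cover all $i\ge2p^N$. ∎

For admissible $f\in\mathcal D(N)$ and $n\ge N$ put
$$\Phi(x)=u(x)f(x)-w(x)x,\qquad S_n=p^{-n}\sum_{x=0}^{p^n-1}\Phi(x),$$
so that $S_N=S$. From (2) and (3),
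$$\Phi(x+p^nh)\equiv\Phi(x)\pmod{p^{n+1}}\qquad(n\ge N).\tag{6}$$
The following lemma is a form of the return-map argument of [1], [4], [9], [10], [13].

**2.4 Lemma.** *Let $p$ be any prime and $f\in\mathcal D(N)$. If $f$ is transitive modulo $p^{N+1}$, it is admissible. If $f$ is admissible and transitive modulo $p^n$, where $n\ge N$, then it is transitive modulo $p^{n+1}$ iff $S_n\not\equiv0\pmod p$.*

*Proof of Lemma 2.4.* Let $f$ be transitive modulo $q=p^n$, $n\ge N$. It is transitive modulo $pq$ iff $f^q$ acts as a $p$-cycle on the residues $qh\bmod pq$.

Take $q=Q$. Iterating (2) shows that this action is an affine map of $h\in\mathbb F_p$ with slope $\prod_{r<Q}f'(r)$. An affine $p$-cycle has slope 1, which proves the first assertion.

Now let $f$ be admissible. The points $f^j(x)$, $0\le j<q$, represent all residues modulo $q$. By (6) and telescoping,
$$qS_n\equiv\sum_{j=0}^{q-1}\Phi(f^j(x))=w(x)\bigl(f^q(x)-x\bigr)\pmod{pq}.$$
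Since $w(qh)=1$, the action in question is $h\mapsto h+S_n$. ∎

**2.5 Lemma.** *Let $f\in\mathcal D(N)$ be admissible, $n\ge N$ and $q=p^n$. Then*
$$S_{n+1}-S_n\equiv\frac1{pq}\sum_{x=0}^{q-1}u(x)\,\Delta_q^{p-1}f(x)\pmod p .$$

*Proof of Lemma 2.5.* The identity $\sum_{e=0}^{p-1}(1+\Delta_q)^e=\sum_{l=0}^{p-1}\binom p{l+1}\Delta_q^l$ gives
$$pq\,(S_{n+1}-S_n)=\sum_{x=0}^{q-1}\sum_{l=1}^{p-1}\binom p{l+1}\Delta_q^l\Phi(x).$$
By (6), $\Delta_q^l\Phi\equiv0\pmod{pq}$ for $l\ge1$. So modulo $p^2q$ only the term $l=p-1$ remains. The functions $u$ and $w$ are $q$-periodic, and $\Delta_q^{p-1}x=0$ because $p\ge3$. Hence $\Delta_q^{p-1}\Phi=u\,\Delta_q^{p-1}f$. ∎

The last lemma converts this difference into interpolation coefficients.

**2.6 Lemma.** *Let $g\in\mathcal D(N)$ be compatible, $n\ge N$ and $q=p^n$.*

1° *Unless $p=3$ and $q=Q>1$, we have $\Delta_q^{p-1}g\equiv\Delta^{(p-1)q}g\pmod{p^2q}$.*

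2° *Let $p=3$, $Q=3R>1$, and assume $\Delta^{2R}g\equiv0\pmod Q$. Then*
$$\Delta^Rg'\equiv\Delta^{4R}g/Q\pmod3,\tag{7}$$
$$\Delta_Q^2g(x)\equiv\Delta^{2Q}g(x)+3Q\bigl(g'(x+R)-g'(x-R)\bigr)\pmod{9Q}.\tag{8}$$
*The assumption holds whenever $g$ is bijective modulo $Q$ or vanishes modulo $Q$.*

*Proof of Lemma 2.6.* We have $\Delta_q=\sum_{j=1}^q\binom qj\Delta^j$ and $\operatorname{ord}\binom qj=n-\operatorname{ord}j$. Thus $\Delta_q^{p-1}g$ is a sum of terms
$$\binom q{j_1}\cdots\binom q{j_{p-1}}\Delta^Jg,\qquad J=j_1+\dots+j_{p-1}.$$
Put $v_l=n-\operatorname{ord}j_l$, number the factors so that $v_1$ is least, and put $V=v_2+\dots+v_{p-1}$. Since $J\ge p^{n-v_1}$, (1) and Lemma 2.3 show that the term has valuation at least $n+V$. If $J\ge2Q$, the valuation is at least $n+V+1$.

The only term with $V=0$ is $\Delta^{(p-1)q}g$. Any other term vanishes modulo $p^2q$ unless $V=1$ and $J<2Q$. For $p\ge5$, the equality $V=1$ forces two of the $j_l$ to equal $q$, so $J\ge2Q$. For $p=3$ it forces $q>1$ and $J\ge2q/3$, so $J<2Q$ is possible only if $q=Q$. This proves 1°.

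In case 2°, apply $\Delta^R$ to $g'\equiv D_Ng$. By (1), the function $\Delta^{R+j}g/j$ vanishes modulo 3 when $R\nmid j$ and when $j=2R$. For $j=R$ it vanishes by assumption. Only $j=Q$ remains, which gives (7).

In the expansion of $\Delta_Q^2g$, the terms with $v_1=v_2=1$ have $J\ge2R$, so they vanish modulo $9Q$ by assumption. Since $\binom QR=\binom Q{2R}\equiv3\pmod9$, we obtain
$$\Delta_Q^2g\equiv\Delta^{2Q}g+6(\Delta^{4R}+\Delta^{5R})g\equiv\Delta^{2Q}g+6Q(\Delta^R+\Delta^{2R})g'\pmod{9Q}.$$
Modulo 3 we have $\Delta^R\equiv\Delta_R$. Hence $(\Delta^R+\Delta^{2R})g'(x)\equiv g'(x+2R)-g'(x+R)$. As $g'\bmod3$ is $3R$-periodic, (8) follows.

The assumption is obvious if $g\equiv0\pmod Q$. If $g$ is bijective modulo $Q$, the right side of (4), written for $g$ and $q=R$, permutes $\mathbb F_3$ for every $x$. No quadratic polynomial does so, and therefore $\Delta^{2R}g/R\equiv0\pmod3$. ∎

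*Proof of Theorem 2.1.* The difference $f-g$ is $Q$-periodic. So $g\in\mathcal D(N)$, $g'=f'$, and $\Delta_qg=\Delta_qf$ whenever $Q\mid q$. If $f$ is not compatible, then $g\equiv0\pmod Q$. Thus $g$ is compatible in both cases.

By Lemma 2.3, $a_i/p^t\in\mathbb Z_p$ for $t>N$ and $(p-1)p^{t-1}\le i<p^t$. In particular $\sigma_n\in\mathbb Z_p$. By Lemma 2.4 it suffices to prove that $S_n\equiv\sigma_n\pmod p$ for admissible $f$.

Let $n\ge N$ and $q=p^n$. By Lemmata 2.5 and 2.6, the difference $S_{n+1}-S_n$ is congruent to
$$\frac1{pq}\sum_{x=0}^{q-1}u(x)\Delta^{(p-1)q}g(x)=\sum_{i=0}^{q-1}\frac{a_{(p-1)q+i}}{pq}\sum_{x=0}^{q-1}u(x)\binom xi,\tag{9}$$
with $\varepsilon$ added when $n=N$. Since $u$ is $Q$-periodic, in $\mathbb F_p[T]$ we have
$$\sum_{x=0}^{q-1}u(x)(1+T)^x=\frac{(1+T)^q-1}{(1+T)^Q-1}\sum_{r=0}^{Q-1}u(r)(1+T)^r=T^{q-Q}\sum_{j=0}^{Q-1}U_jT^j.\tag{10}$$
Hence (9) is congruent to $\sum_{j<Q}U_j\,a_{pq-Q+j}/(pq)$. Induction on $n$ completes the proof. ∎

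For compatible functions the theorem lists all solutions.

**2.7 Corollary.** *The compatible ergodic functions of $\mathcal D(N)$ are exactly the functions*
$$f(x)=P(x)+\sum_{i\ge2Q}c_i\,p^{L(i)+1}\binom xi\qquad(c_i\in\mathbb Z_p),$$
*where $P$ is a compatible polynomial of degree less than $2Q$ that is transitive modulo $pQ$, and*
$$S+\varepsilon+\sum_{t=N+1}^n\sum_{j=0}^{Q-1}U_j\,c_{p^t-Q+j}\not\equiv0\pmod p\qquad\text{for all }n>N.$$
*Here $S,\varepsilon,U_j$ are computed for $P$. The $c_i$ with $i+1$ not a power of $p$ are arbitrary, and each $c_{p^t-1}$ in turn must avoid exactly one residue modulo $p$.*

*Proof.* Lemma 2.3 gives the form of the series. We have $f\equiv P\pmod{pQ}$. Admissibility, and the residues of $S,\varepsilon,U_j$ modulo $p$, depend only on $f\bmod pQ$. Finally, $U_{Q-1}=u(Q-1)$ is a unit. ∎

*Note.* Let $f$ be uniformly differentiable modulo $p^2$, that is, let (2) hold modulo $p^{n+2}$ for $n\ge N$. Then $\Delta_q^2f\equiv0\pmod{p^2q}$ for $q=p^n\ge Q$, so $S_n\bmod p$ is constant by Lemma 2.5. This recovers [1, 3.14] for odd $p$.

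*Note.* For $p=2$ the answer is the following easy extension of [1, 2.3]. An admissible $f\in\mathcal D(N)$ has $f'\equiv1$ and $w=1$. Put $v(x)=f(x)-x-f(r)+r$, where $r=x\bmod Q$, and let $v_i$ be the interpolation coefficients of $v$. By (2), $v/2$ is compatible, and $v_i=0$ for $i<Q$. Therefore
$$S_n-S_N=\sum_{i<2^n}\frac{v_i}{i+1}\binom{2^n-1}i\equiv\sum_{t=N+1}^n\frac{v_{2^t-1}}{2^t}\pmod2 .$$
By Lemma 2.4, $f$ is asymptotically ergodic iff it is transitive modulo $2^{N+1}$ and $2^{t+1}\mid v_{2^t-1}$ for all $t>N$.

## 3. Hensel lift in terms of coefficients.

For $p\ge5$ let $m_p$ be the least degree greater than 1 of a permutation polynomial over $\mathbb F_p$, and put $\delta=1$. No quadratic polynomial permutes $\mathbb F_p$, while $x^{p-2}$ does, so $3\le m_p\le p-2$. For $p=3$ put $m_3=5$ and $\delta=2$.

**3.1 Theorem.** *Let $N\ge0$ and $k\ge N+\delta$, and let $f$ be a compatible function with*
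$$d_1(f)<m_p\,p^N,\qquad d_2(f)<p^k-p^N.$$
*Then $f$ is ergodic iff it is transitive modulo $p^k$.*

*Proof.* Put $Q=p^N$, and let $f$ be transitive modulo $p^k$. The bound on $d_2(f)$ gives
$$a_i\equiv0\pmod{p^{t+1}}\qquad\text{for } t\ge k,\quad p^t-Q\le i<p^t.\tag{11}$$

Let $p\ge5$. Since $f$ is bijective modulo $pQ$, the right side of (4) with $q=Q$ is a permutation polynomial in $h$ for every $x$. By (1), its degree is less than $m_p$, so it is linear. Hence $\Delta^{2Q}f\equiv0\pmod{pQ}$, that is, $p\mid b_i$ for $2Q\le i<pQ$. Thus $d_1(f)<2Q$ and $f\in\mathcal D(N)$.

By Theorem 2.1, $f$ is admissible and $\sigma_N,\dots,\sigma_{k-1}$ are units. By (11), $\sigma_n\equiv\sigma_{k-1}\pmod p$ for all $n\ge k$. So $f$ is ergodic.

Let $p=3$. Since $d_1(f)<6Q$, we have $f\in\mathcal D(N+1)$. We use Section 2 with $N+1$ in place of $N$. The function $f$ is admissible, and (7) and (1) give
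$$\Delta_Q^2f'\equiv\Delta^{2Q}f'\equiv\Delta^{5Q}f/(3Q)\equiv0\pmod3 .$$
So $h\mapsto f'(x+Qh)$ is an affine function on $\mathbb F_3$. It has no zero, and is therefore constant. Thus $f'\bmod3$ is $Q$-periodic, and $\varepsilon=0$.

The product of the $f'(r)$ over $r<3Q$ is congruent to the cube of the product over $r<Q$, so the latter is also congruent to 1. Hence (3) has a $Q$-periodic solution, which by uniqueness is $w$. The calculation (10) now shows that $U_j\equiv0$ for $j<2Q$. So the $t$th summand of $\sigma_n$ involves, modulo 3, only the coefficients $a_i$ with $3^t-Q\le i<3^t$. We conclude from (11) as before. ∎

The bound on $d_2$ cannot be raised at all.

**3.2 Proposition.** *For all $k>N\ge0$ there is a compatible polynomial $f$ of degree at most $p^k-p^N$, with $d_1(f)<2p^N$, which is transitive modulo $p^k$ but not modulo $p^{k+1}$.*

*Proof.* Put $Q=p^N$. If $N=0$, let $w=1$. If $N\ge1$, let $w(x)=2$ for $x\equiv1\pmod Q$ and $w(x)=1$ otherwise. Choose integers $\beta_i$ with
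$$1+\sum_{i<Q}\beta_i\binom ri\equiv\frac{w(r)}{w(r+1)}\pmod p\qquad(0\le r<Q),$$
and put
$$f(x)=1+x+Q\sum_{i<Q}\beta_i\binom x{Q+i}+\sum_{t=N+1}^kc_t\,p^t\binom x{p^t-Q}.$$
By Lemma 2.3, $f\in\mathcal D(N)$ and $f'(r)\equiv w(r)/w(r+1)$. Also $f(r)=r+1$ for $0\le r<Q$. So $f$ is admissible with weight $w$, and $S=1$, $U_0\equiv1$.

It follows that $\sigma_n\equiv1+\varepsilon+c_{N+1}+\dots+c_n$ for $N<n\le k$. Choose the integers $c_t$ so that $\sigma_n\equiv1$ for $n<k$ and $\sigma_k\equiv0$. ∎

To test the bound on $d_1$ we need the value of $m_p$:

> **(M)** $m_7=4$. For every other prime $p\ge5$, $m_p$ is the least prime $r$ that does not divide $p-1$.

For this we refer to Fan [6, Theorem 2], whose proof includes a computer calculation for $p=211$. Apart from the primes $p\equiv1\pmod{210}$ below $2^{16}$, (M) also follows from classical results, as follows. The monomial $x^r$ permutes $\mathbb F_p$, so only the degrees $1<m<r$ must be excluded.

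- If $p\not\equiv1\pmod{210}$, each such $m$ divides $p-1$ or equals 4. Divisors of $p-1$ are excluded by Hermite's criterion. By Dickson's table, degree 4 occurs only for $p=7$ [11, Chapter 7].
- If $p>2^{16}$, then $p>(r-1)^4$. This is clear for $r\le17$. For $r\ge19$, the product of the primes below $r$ exceeds $(r-1)^4$, by induction with Bertrand's postulate. A permutation polynomial of degree $m$ with $m^4<p$ is exceptional [7], so $m$ is prime to $p-1$ [3]. This is impossible for $1<m<r$.

We use (M) only in the next proposition, and through it in the optimality assertion of Theorem 4.1.

**3.3 Proposition.** *For every $N\ge0$ there is a compatible polynomial which is transitive modulo $p^{N+\delta}$ and is not ergodic. Its degree is $5\cdot3^N$ if $p=3$. If $p\ge5$, its degree is $p$ for $N=0$ and is less than $m_pp^N+p$ for $N\ge1$.*

*Proof.* Put $Q=p^N$. For $p=3$ take
$$f(x)=1+x+3Q\left(\binom x{3Q-1}+\binom x{4Q}-\binom x{5Q}\right).$$
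By Lemma 2.3, $f\in\mathcal D(N+1)$ and $f'\equiv1+\binom xQ-\binom x{2Q}$. So $f'$ is congruent to $1,-1,-1$ on the intervals $[0,Q)$, $[Q,2Q)$, $[2Q,3Q)$ respectively. Hence $f$ is admissible, and $u(Q+j)\equiv(-1)^{j+1}$ for $0\le j<2Q$. Since $Q$ is odd,
$$\varepsilon\equiv\sum_{Q\le r<2Q}u(r)-\sum_{2Q\le r<3Q}u(r)\equiv-1-1\equiv1\pmod 3.$$
Next, $f(r)=r+1$ for $0\le r<3Q-1$ and $f(3Q-1)=6Q$, so $S=2$. Thus $\sigma_{N+1}=2$ and $\sigma_{N+2}\equiv0$, and Theorem 2.1 applies.

For $p\ge5$ and $N=0$ take $1+x^p$, as in [1]. It is transitive modulo $p$ and is not bijective modulo $p^2$.

Let $p\ge5$, $N\ge1$ and $m=m_p$. There is a permutation polynomial $\psi$ of degree $m$ with $\psi'(0)=0$ whose order $s$, as a permutation, is less than $p$. For $p\ne7$, by (M) we can take $\psi(h)=h^m$, and $s$ is the order of $m$ modulo $p-1$. For $p=7$, the polynomial $h^4+3h$ induces $(1\,4\,2)(3\,6\,5)$ and has a critical point at 1, and we conjugate it by a translation.

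Choose integers $\gamma_e$ with $\psi(h)-h\equiv\sum_{e\le m}\gamma_e\binom he$. Choose integers $\beta_i$ so that $\sum_{i<p}\beta_i\binom ri$ equals 1 for $0\le r<s$ and 0 for $s\le r<p$. Put
$$f(x)=1+x+Q\sum_{e=0}^m\sum_{i=0}^{p-1}\gamma_e\beta_i\binom x{eQ+i}.$$
Then $\deg f<mQ+p<pQ$, so $f$ is compatible. By Lucas' theorem, for $0\le r<Q$,
$$f(r+Qh)\equiv r+1+Q\varphi_r(h)\pmod{pQ},$$
where $\varphi_r=\psi$ if $r\bmod p<s$, and $\varphi_r$ is the identity otherwise. Hence $f^Q$ acts on the residues $Qh\bmod pQ$ by $h\mapsto\psi^{sQ/p}(h)+1=h+1$. So $f$ is transitive modulo $pQ$.

For $x=0$ and $q=Q$, the right side of (4) is the polynomial $\psi(h)-\psi(0)$, since both have degree less than $p$ and agree on $\mathbb F_p$. The derivative of $\binom he$ at 0 is $(-1)^{e-1}/e$, and $\Delta^{pQ}f=0$. So (5) gives $D_{N+1}f(0)\equiv\psi'(0)=0$. By (4), $f(pQ)\equiv f(0)\pmod{p^2Q}$. Thus $f$ is not bijective modulo $p^2Q$. ∎

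## 4. Exact starting points of the lift.

For an integer $\rho\ge0$ let $\mathcal A_\rho$ be the class of compatible functions with $\operatorname{ord}a_i\ge\operatorname{ord}i!-\rho$ for all $i$. The class $\mathcal A$ of [1] is the union of the $\mathcal A_\rho$. Theorem 4.1 of [1] states that in $\mathcal A_\rho$ transitivity modulo $p^{\lambda+\delta}$ implies ergodicity, where $\lambda$ is the least $k\ge1$ with $2\frac{p^k-1}{p-1}-k>\rho$. The exact answer is obtained by replacing the factor 2 by $m_p$:
$$\lambda^*=\min\Bigl\{k\ge1:\ m_p\,\frac{p^k-1}{p-1}-k>\rho\Bigr\}.$$

**4.1 Theorem.** *Let $p$ be odd and $\rho\ge0$. A function $f\in\mathcal A_\rho$ is ergodic iff it is transitive modulo $p^{\lambda^*+1}$ (for $p\ge5$) or modulo $3^{\lambda^*+2}$ (for $p=3$). For no pair $(p,\rho)$ can the exponent be lowered.*

*Proof.* Put $\kappa(i)=\operatorname{ord}i!-L(i)$. A compatible function lies in $\mathcal A_\rho$ iff $\operatorname{ord}b_i\ge\kappa(i)-\rho$ for all $i\ge1$. The function $\kappa$ is nondecreasing: $L$ increases only at powers of $p$, by 1, and there $\operatorname{ord}i!$ increases by at least 1. Legendre's formula gives, for $p=3$ as well as for $p\ge5$,
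$$\kappa(m_pp^k)=m_p\frac{p^k-1}{p-1}-k\qquad(k\ge0).$$

Let $f\in\mathcal A_\rho$ and $N=\lambda^*$. Then $\kappa(m_pp^N)\ge\rho+1$, so $d_1(f)<m_pp^N$. The number $(p^\delta-1)p^N$ is a multiple of $p$, exceeds $m_pp^N$, and has the same value of $L$. Hence $\kappa(p^{N+\delta}-p^N)\ge\rho+2$, so $d_2(f)<p^{N+\delta}-p^N$. Theorem 3.1 with $k=N+\delta$ proves the first assertion.

For the second, take $N=\lambda^*-1$. Then $\kappa(m_pp^N)\le\rho$, by minimality if $N\ge1$, and because $\kappa(m_p)=0$ if $N=0$. Let $f$ be the polynomial of Proposition 3.3 and $d$ its degree.

We have $\kappa(d)\le\rho$. This is immediate for $p=3$. For $p\ge5$ it holds because $\kappa(p)=0$, and because for $N\ge1$ the function $\kappa$ is constant on $[m_pp^N,m_pp^N+p)$. Hence $f\in\mathcal A_\rho$. This function is transitive modulo $p^{\lambda^*+\delta-1}$ and is not ergodic. ∎

For example, for $p=3$ and $1\le\rho\le3$ the exact modulus is $27$, where [1] gives $81$. For $p=31$ and $1\le\rho\le5$ it is $31^2$, where [1] gives $31^3$.

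*Note.* For $p=2$ the exact exponent is the least $k\ge1$ with $2^k-2k\ge\rho+2$. Indeed, by [1, 2.3], a compatible $f$ is ergodic iff the $i$th coefficient of $f(x)-1-x$ is divisible by $2^{L(i+1)+1}$ for every $i\ge0$.

Since $\kappa(2^k-1)=2^k-2k$, these conditions hold automatically in $\mathcal A_\rho$ for $i\ge2^k-1$. The remaining conditions depend only on $f\bmod2^k$. If $f$ is transitive modulo $2^k$, the permutation $j\mapsto f^j(0)$ of $\mathbb Z/2^k$ extends to an isometry of $\mathbb Z_2$ that leaves the higher digits unchanged. So $f$ agrees modulo $2^k$ with an isometric conjugate of $x+1$. That conjugate is ergodic, so the remaining conditions hold too.

On the other hand, $1+x+2^{k-1}\binom x{2^{k-1}-1}$ lies in $\mathcal A_\rho$, is transitive modulo $2^{k-1}$, and is not ergodic.

## 5. Arbitrary compatible functions: a discussion.

One would like a formula of the type of Theorem 2.1 for all compatible functions, as there is for $p=2$. Memić [13] showed that the 2-adic criterion in the van der Put basis has no counterpart on $\mathbb Z_3$. We give a quantitative obstruction that applies to every odd prime and every basis.

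A *query of cost $e\ge1$* is an additive homomorphism from the group of compatible functions to $\mathbb Z/p^e$. Examples are linear combinations, modulo $p^e$, of values of $f$, of the $b_i$, or of normalized van der Put coefficients. A procedure may choose each query according to the earlier answers, and may process the answers in any way.

Suppose that a compatible $f\in\mathcal D(N)$ is transitive modulo $p^n$, where $n>N$. Theorem 2.1 decides transitivity modulo $p^{n+1}$ at total cost $2p^N(N+1)+2$, which does not depend on $n$. One asks for $a_i\bmod p^{N+1}$ for $i<2p^N$, and then for a single linear form in the $b_i$ modulo $p^2$. Without differentiability the cost grows exponentially in $n$.

**5.1 Proposition.** *Let $n\ge1$. Suppose that a procedure of total cost at most $B$ decides transitivity modulo $p^{n+1}$ for all compatible measure-preserving $f$ with $f(x)\equiv x+1\pmod{p^n}$. Then*
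$$B\ge\tfrac12(p^n-1)\log_p(p-1).$$

*Proof.* We use the rank method of Mehlhorn and Schmidt [12]. Put $M=p^n$ and read indices modulo $M$. Let $w\in\{1,\dots,p-1\}^M$ with $w_0=1$, and let $\beta\in\{0,\dots,p-1\}^M$. Choose integers $\alpha_r\equiv w_r/w_{r+1}\pmod p$. For $0\le r<M$ and $z\in\mathbb Z_p$ put
$$f_w(r+Mz)=r+1+M\alpha_rz,\qquad g_\beta(r+Mz)=M\beta_r .$$
Both functions are compatible. Their sum preserves measure and is an admissible function of $\mathcal D(n)$, with weight $w$ and $S=1+\sum_rw_{r+1}\beta_r$.

Let $X(w,\beta)=1$ if $f_w+g_\beta$ is not transitive modulo $pM$, and $X(w,\beta)=0$ otherwise. By Lemma 2.4, the row of $X$ indexed by $w$ is the indicator of the hyperplane $\sum_rw_{r+1}\beta_r=-1$ in $\mathbb F_p^M$. The support of its Fourier transform is the line spanned by $(w_{r+1})_r$. These lines are distinct because $w_0=1$. So the rows are linearly independent over $\mathbb C$, and $X$ has rank $(p-1)^{M-1}$.

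Run the procedure on $f_w+g_\beta$, and for each query $\Lambda$ record the pair $(\Lambda f_w,\Lambda g_\beta)$. A query of cost $e$ has at most $p^{2e}$ such outcomes, so there are at most $p^{2B}$ complete records. The pairs $(w,\beta)$ with a given record form a Cartesian product on which $X$ is constant. Hence $X$ is a sum of at most $p^{2B}$ matrices of rank 1, and $(p-1)^{M-1}\le p^{2B}$. ∎

Reading $a_0\bmod p^{n+1}$ and all the $b_i\bmod p^{n+1-L(i)}$ with $i<p^{n+1}$ determines $f\bmod p^{n+1}$, at cost $O(p^{n+1})$. So for a fixed odd $p$, a linear criterion for all compatible functions can save at most a constant factor over reading the whole function.
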